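\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Sym}{\bR^{2\times2}_{\mathrm{sym}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\ro}{\mathrm{o}}
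\newcommand{\rt}{\mathrm{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global well-posedness and the plastic limit for a landfast ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hibler's sea-ice model and its landfast extension by tensile strength and basal stress on a bounded Lipschitz domain in the plane.
The momentum equation is fully coupled to the balance laws for the ice thickness and the ice concentration.
We retain Hibler's diffusion in these laws, with arbitrarily small coefficients, and his upper bound on the concentration. As is customary in simulations, we omit the convective acceleration.
We prove that this system has a unique global solution for arbitrarily large initial data and forces.
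This holds for the usual regularized stresses and for the unregularized rigid-plastic stress, with bounds that do not depend on the regularization.
When the regularization is removed, the solutions converge to the plastic one at an algebraic rate on every bounded time interval.
As a consequence, we obtain a necessary and sufficient condition on the load for the ice to remain landfast, and we show that below this threshold small motions stop in finite time.
The main new ingredient is an a priori estimate showing that a bounded yield stress makes the velocity a pointwise multiplier from $\rH^1$ to $\rL^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Landfast ice is sea-ice that stays at rest under the action of wind and ocean, because it is held by the coast or by grounded ridges.
Large-scale models describe it by adding tensile strength \cite{KBH:10} and a basal stress \cite{LDBRSF:16} to the model of Hibler \cite{Hib:79}.
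The underlying material law is rigid-plastic: the ice does not deform while its stress lies inside a yield ellipse, whose size is set by the thickness $h$ and the concentration $A$.
This law is multivalued at zero strain rate. It is therefore regularized by a small parameter $\delta$, which replaces rigidity by slow creep, and the basal friction is regularized in a similar way.

For the regularized landfast model with diffusive balance laws, Brandt and Mehlmann \cite{BM:26} proved local strong well-posedness and, without forcing, global well-posedness near constant states.
They name the limit $\delta \to 0$ as an open problem.
Two basic questions thus remain. Does the coupled system determine the motion of the ice for large data and all times? Does it still do so when the regularization is removed?

We answer both questions affirmatively for the system
\begin{equation}\label{eq:intro}
    \left\{
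    \begin{aligned}
        \rho h\, \del_t v &= \dv \sigma + f(v,h,A),\\
        \del_t h + \dv(hv) &= d_h \Delta h,\\
        \del_t A + \dv(Av) &= d_A \Delta A - \lambda, \qquad A \le 1, \quad \lambda \ge 0, \quad \lambda(1-A) = 0,
    \end{aligned}
    \right.
\end{equation}
where $d_h, d_A > 0$ are arbitrary and $f$ collects wind stress, quadratic ocean drag, Coriolis force, sea surface tilt and basal stress.
Theorem~\ref{thm:global} gives a unique global solution for every $\delta \in [0,1]$, without any smallness assumption.
Theorem~\ref{thm:limit} shows that this solution depends H\"older continuously on the data and on the regularization, up to and including $\delta = 0$.
Theorem~\ref{thm:fast} characterizes the loads under which the ice is landfast.

Let us explain the approach.
The ice mass varies in time, and the kinetic energy of \eqref{eq:intro} satisfies no closed estimate.
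The stress is bounded, so the dissipation controls the strain rate only as a measure.
Elementary estimates give $v \in \rL^\infty(0,T;\rL^2(G))$. In two dimensions, this class of drifts is critical for the balance laws, and it does not yield pointwise bounds for $h$.
Moreover, no maximum principle for $v$ is available, since the stress depends on the symmetric gradient.

Our main observation is that the boundedness of the stress can be turned into an advantage.
We test the momentum equation with $\phi^2 v/h$, where $\phi$ is an \emph{arbitrary} function of $x$.
Since $|\sigma| \le Ch$, this leads to
\begin{equation}\label{eq:idea}
    \| \phi v(t) \|_{\rL^2} \lesssim \| \phi v(s) \|_{\rL^2} + (t-s) \| \phi \|_{\rH^1} + \text{terms of lower order in } \phi.
\end{equation}
Only afterwards do we choose $\phi = h(t)^{\pm2}$.
This controls $h$ and $1/h$ in $\rL^4$ on a time interval whose length does not depend on the size of the solution at time $s$.
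The ocean drag then improves \eqref{eq:idea} to a subcritical multiplier bound, so the step can be repeated.
The same bound closes an estimate for the time derivatives of all unknowns.
These derivatives have exactly the borderline regularity needed for a uniqueness proof.

\subsection{Relation to previous work and main contributions}
\

For the coupled system, the well-posedness results known to us require $\delta > 0$ and are local in time or restricted to small data.
They are due to Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH:22} with diffusion, to Liu, Thomas and Titi \cite{LTT:22} and Brandt \cite{Bra:25} without diffusion, and to \cite{BM:26} for landfast ice.

The closest results for large data concern the momentum equation alone, also without the convective term.
Dingel and Disser \cite{DD:25} prove existence and uniqueness for constant mass and prescribed strength, with cut-offs at small and large strain rates.
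Denk, Gmeineder and Hieber \cite{DGH:25} carry out the plastic limit for constant mass and strength and a truncated ocean drag.
Schneider \cite{Sch:26} treats the plastic law with prescribed, possibly vanishing, mass and strength. He leaves open the coupling to the balance laws and the uniqueness for time-dependent strength.
The plastic limit has also been justified for a one-dimensional Burgers model \cite{LTT:26} and for Voigt regularizations of the elastic-viscous-plastic model \cite{BLTT:25, BLTT:26}, all with constant coefficients.
To our knowledge, the present paper contains the first global existence \emph{and uniqueness} theorem for large data in a coupled model of Hibler type, and the first rate of convergence for its plastic limit.

We stress the scope of the result.
System \eqref{eq:intro} differs from the diffusive system in \cite{BM:26} in two respects.
First, it contains the constraint $A \le 1$ from \cite{Hib:79}, see however Remark~\ref{rem:cap}.
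Second, it does not contain the term $\rho h (v \cdot \nabla) v$, which is also omitted in \cite{HD:97} and in the simulations of \cite{BM:26}.
Our proof does not cover this term. Together with a bounded stress, it can produce shocks \cite{GKR:99}.
The diffusion is essential for our proof as well. Without it, the linearized plastic model can be ill-posed \cite{Gra:99, GLS:13}.

Several ingredients are classical.
The formulation of the flow rule by stress variations comes from perfect plasticity \cite{Joh:76, Tem:85} and is used for sea-ice in \cite{Sch:26}.
Estimate \eqref{eq:idea} is akin to the local energy inequality of Struwe \cite{Str:85}, and multiplier conditions of the kind used here are studied in \cite{MV:05}.
We also use the logarithmic test function of Moser \cite{Mos:64}, the iteration of Moser and Alikakos \cite{Ali:79}, and the uniqueness argument of Yudovich \cite{Yud:63}.
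The duality and extinction arguments in Section~\ref{sec:fast} follow those for Bingham fluids \cite{DL:76} and for the total variation flow \cite{ACDM:02}.

Section~\ref{sec:model} introduces the model and the notion of solution.
Global solutions are constructed in Section~\ref{sec:global}.
Section~\ref{sec:limit} treats uniqueness and the plastic limit, and Section~\ref{sec:fast} treats landfast states.
Standard inequalities are collected in Appendix~\ref{sec:app}.

\section{Governing equations and notion of solution}\label{sec:model}

Let $G \subset \bR^2$ be a bounded Lipschitz domain.
The unknowns are the velocity $v$ and the pair $z = (h,A)$ of mean thickness and concentration.
A dot stands for $\del_t$. We write $\|\cdot\|_p$ for the norm of $\rL^p(G)$ and $\|\cdot\| = \|\cdot\|_2$. Integrals without a domain are taken over $G$.
The momentum equation reads
\begin{equation}\label{eq:mom}
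    \rho h \dot v + D(v) = \dv (P\tau) + R,
\end{equation}
where $\sigma = P\tau$ is the stress, and
\begin{equation*}
    \begin{aligned}
        P &= P^* h\, e^{-c^*(1-A)}, & D(v) &= c_\ro |v - v_\ro| (v - v_\ro),\\
        R &= f_\ra - \rho h\, C_{\mathrm{cor}} (v - v_\ro)^\perp - b\,\theta, \qquad & b &= k_2 (h - h_{\mathrm{crit}})_+\, e^{-\alpha_{\mathrm{b}}(1-A)}.
    \end{aligned}
\end{equation*}
Here $P$ is the ice strength, $v_\ro$ the ocean velocity, $f_\ra$ the wind stress and $-b\theta$ the basal stress.
The constants $\rho$, $P^*$, $c_\ro$, $d_h$, $d_A$ are positive, and $c^*$, $C_{\mathrm{cor}}$, $k_2$, $\alpha_{\mathrm{b}}$ are nonnegative.
The critical thickness $h_{\mathrm{crit}} \ge 0$ may be a measurable function of $x$.
The direction $\theta$ satisfies
\begin{equation}\label{eq:basal}
    |\theta| \le 1, \qquad (|v| + \beta)\,\theta = v.
\end{equation}
For $\beta > 0$, this is the law of \cite{LDBRSF:16}. For $\beta = 0$, it describes dry friction.

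Let $\eps = \eps(v)$ be the symmetric gradient of $v$ and $\eps'$ its trace-free part.
For the aspect ratio $e_0 > 0$ of the yield ellipse, set $\bS \eps = (\tr \eps) I + 2 e_0^{-2} \eps'$.
With the tensile strength parameter $k_\rt \in [0,1]$, the two customary regularized laws are
\begin{equation}\label{eq:stress}
    \tau = \frac{1+k_\rt}{2}\, \bS^{1/2} n - \frac{1-k_\rt}{2} I, \qquad
    n = \frac{\bS^{1/2} \eps}{\sqrt{|\bS^{1/2}\eps|^2 + \delta^2}} \quad \text{or} \quad n = \frac{\bS^{1/2} \eps}{\max\{|\bS^{1/2}\eps|,\delta\}}.
\end{equation}
Hibler's rheology is the case $k_\rt = k_2 = 0$.
Let $K$ be the ellipsoid traced out by $\tau$ when $n$ ranges over the closed unit ball of $\Sym$. It contains $0$.
Both laws can be written as follows:
\begin{equation}\label{eq:max}
    \tau \ \text{ maximizes } \ \tilde\tau \mapsto \tilde\tau : \eps - \gamma(\tilde\tau) \ \text{ over } K.
\end{equation}
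The respective functions are $\gamma = -\frac{1+k_\rt}{2} \delta \sqrt{1 - |n|^2}$ and $\gamma = \frac{1+k_\rt}{4} \delta |n|^2$, so $|\gamma| \le \delta$.
The \emph{plastic law} is \eqref{eq:max} with $\gamma = 0$.
We never use that $K$ is an ellipsoid, so other yield curves with normal flow rule are covered as well.

\begin{asu}\label{asu}
\begin{enumerate}[(a)]
    \item The set $K \subset \Sym$ is compact and convex, has nonempty interior, and contains $0$.
    The function $\gamma \colon K \to [-1,1]$ is convex and continuous, and $\beta \in [0,1]$.
    \item For every $T > 0$, the functions $f_\ra$, $v_\ro$ and $\dot v_\ro$ lie in $\rL^\infty((0,T) \times G)^2$.
    \item The initial data satisfy $v_0 \in \rH^1_0(G)^2$ and $z_0 = (h_0,A_0) \in \rH^2(G)^2$, with $\del_\nu z_0 = 0$ on $\del G$, $\inf h_0 > 0$ and $0 \le A_0 \le 1$.
\end{enumerate}
\end{asu}

Unless stated otherwise, constants $c, C > 0$ depend only on $T$, $G$, $K$, the physical constants, and upper bounds for $\|\log h_0\|_\infty$ and for the norms of the data in (b) and (c).
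\emph{They never depend on $\gamma$ or $\beta$.}

On $\del G$, we impose the no-slip condition and zero total flux of $h$ and $A$.
We write the balance laws for a general drift $u$:
\begin{equation}\label{eq:bal}
    \begin{aligned}
        \int \dot h \varphi + (d_h \nabla h - hu) \cdot \nabla \varphi &= 0 &&\text{for all } \varphi \in \rH^1(G),\\
        \int \dot A (\tilde A - A) + (d_A \nabla A - Au) \cdot \nabla (\tilde A - A) &\ge 0 &&\text{for all } \tilde A \in \rH^1(G) \text{ with } \tilde A \le 1.
    \end{aligned}
\end{equation}
A material with bounded stress may yield along the coast.
As usual in plasticity, the law \eqref{eq:max} and the no-slip condition are therefore imposed together.
With $\cK = \{\tau \in \rL^\infty(G;K) : \dv \tau \in \rL^{3/2}(G)^2\}$, we require that $\tau \in \cK$ and
\begin{equation}\label{eq:flow}
    \int v \cdot \dv(\tilde\tau - \tau) + \gamma(\tilde\tau) - \gamma(\tau) \ge 0 \quad \text{for all } \tilde\tau \in \cK.
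\end{equation}
Finally, we set
\begin{equation*}
    \bE_v = \rH^1(0,T;\rL^2(G)^2) \cap \rL^\infty(0,T;\rL^3(G)^2), \quad
    \bE_z = \rH^1(0,T;\rH^1(G)^2) \cap \rW^{1,\infty}(0,T;\rL^2(G)^2).
\end{equation*}
We call $z \in \bE_z$ \emph{admissible} if $\log h$ is bounded and $0 \le A \le 1$.

\begin{defn}\label{def:sol}
Let $z$ be admissible.
A function $v \in \bE_v$ with $v(0) = v_0$ \emph{solves the momentum problem} for $z$ if there are measurable $\tau$ and $\theta$ such that $\tau(t) \in \cK$, \eqref{eq:mom}, \eqref{eq:basal} and \eqref{eq:flow} hold for almost every $t$.
The pair $(v,z)$ is a \emph{solution} of \eqref{eq:intro} on $[0,T]$ if, in addition, $z(0) = z_0$ and \eqref{eq:bal} holds with $u = v$ for almost every $t$.
\end{defn}

Thus the momentum equation holds pointwise almost everywhere. By the next lemma, so does the stress law.

\begin{lem}\label{lem:flow}
Let $v \in \rL^3(G)^2$ and $\tau \in \cK$ satisfy \eqref{eq:flow}.
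\begin{enumerate}[(a)]
    \item For all $\tilde\tau \in \cK$ and all nonnegative $\omega \in \rH^1(G) \cap \rL^\infty(G)$,
    \begin{equation}\label{eq:flow weight}
        \int v \cdot \dv\bigl(\omega(\tilde\tau - \tau)\bigr) + \omega\bigl(\gamma(\tilde\tau) - \gamma(\tau)\bigr) \ge 0.
    \end{equation}
    \item We have $\|v\|_{\BD(G)} \le C(1 + \|v\|_3)(1 + \|\dv \tau\|_{3/2})$.
    \item The law \eqref{eq:max} holds almost everywhere, with $\eps$ the density of the absolutely continuous part of $\eps(v)$.
\end{enumerate}
Conversely, if $v \in \rH^1_0(G)^2$ and $\tau \in \cK$ satisfy \eqref{eq:max} almost everywhere, then \eqref{eq:flow} holds.
\end{lem}

\begin{proof}
For (a), we may assume $\omega \le 1$. We insert $\tau + \omega(\tilde\tau - \tau)$ in \eqref{eq:flow} and use the convexity of $\gamma$.
For (b), let $K$ contain the ball of radius $r$ around $\tau_c$. We insert $\tau_c + r\xi$, where $\xi$ is a smooth symmetric field with $|\xi| \le 1$, and take the supremum over $\xi$.
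For (c), let $\tilde\tau \in K$ be constant and $0 \le \omega \in \rC^\infty_c(G)$. Approximating $v$ in \eqref{eq:flow weight} by its mollifications, we get
\begin{equation*}
    \int \omega \bigl((\tau - \tilde\tau) : \eps + \gamma(\tilde\tau) - \gamma(\tau)\bigr) \ge -C \int \omega \srd |\eps^s|,
\end{equation*}
where $\eps^s$ is the singular part of $\eps(v)$. Differentiation of measures gives the claim.
The converse follows by integration by parts.
\end{proof}

\section{A priori estimates and global well-posedness}\label{sec:global}

The first main result of this paper reads as follows.

\begin{thm}\label{thm:global}
Let Assumption~\ref{asu} hold.
Then for every $T > 0$, system \eqref{eq:intro} has exactly one solution $(v,z)$ on $[0,T]$.
There are $\alpha \in (0,1)$ and $C > 0$, independent of $\gamma$ and $\beta$, such that
\begin{equation}\label{eq:bounds}
    \|v\|_{\bE_v} + \|v\|_{\rL^2(0,T;\BD(G))} + \|z\|_{\bE_z} + \|z\|_{\rL^\infty(0,T;\rC^\alpha(\overline G))} + \|\log h\|_{\rL^\infty((0,T) \times G)} \le C.
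\end{equation}
\end{thm}

\begin{rem}\label{rem:cap}
Uniqueness refers to $(v,z)$. For the plastic law, the stress need not be unique where the ice is rigid.
The bound $1$ in the constraint on $A$ can be replaced by any larger number, with no change in the proofs.
Since $A$ is continuous, it follows that the system without this constraint has a unique solution for as long as $A$ stays bounded.
\end{rem}

Sections~\ref{ssec:bal} and~\ref{ssec:mom} treat the two halves of the system separately.
Section~\ref{ssec:mult} contains the key estimates, and Section~\ref{ssec:proof} completes the proof.
We measure velocities in the multiplier norm
\begin{equation*}
    [u] = \sup_{0 \ne \phi \in \rH^1(G)} \frac{\|\phi u\|}{\|\phi\|_{\rH^1}^{3/4} \|\phi\|^{1/4}}.
\end{equation*}
By \eqref{eq:GN} with $p = 8$, we have $c\|u\| \le [u] \le C\|u\|_3$. Young's inequality gives
\begin{equation}\label{eq:form}
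    \|\phi u\|^2 \le \epsilon \|\phi\|_{\rH^1}^2 + \epsilon^{-3} [u]^8 \|\phi\|^2 \quad \text{for all } \epsilon > 0.
\end{equation}

\subsection{The balance laws with a given drift}\label{ssec:bal}

\begin{lem}\label{lem:bal}
Let $u \in \bE_v$ with $u(0) = v_0$ and $\sup_t [u(t)] \le M$.
Then \eqref{eq:bal} has a unique admissible solution $z$ with $z(0) = z_0$, and $\int h$ is constant in time.
The following hold with constants $C_M$ that also depend on $M$.
\begin{enumerate}[(a)]
    \item We have $|\log h| \le C_M$. If $p \le -1$ or $p \ge 2$, then $\phi = h^{p/2}$ satisfies
    \begin{equation}\label{eq:power}
        \ddt \|\phi\|^2 + d_h \|\nabla \phi\|^2 \le \frac{4p^2}{d_h} \|\phi u\|^2.
    \end{equation}
    \item If $z_1$, $z_2$ belong to two such drifts and initial data, then $\zeta = z_1 - z_2$ satisfies
    \begin{equation}\label{eq:bal diff}
        \ddt \|\zeta\|^2 + c \|\zeta\|_{\rH^1}^2 \le C_M \bigl(\|\zeta\|^2 + \|u_1 - u_2\|^2\bigr).
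    \end{equation}
    \item For almost every $t$,
    \begin{equation}\label{eq:z dot}
        \|\dot z(t)\|^2 + \int_0^t \|\dot z\|_{\rH^1}^2 \srd r \le C_M \Bigl(1 + \int_0^t \|\dot u\|^2 \srd r\Bigr).
    \end{equation}
    \item For some $\alpha = \alpha(G) > 0$, the norm of $z$ in $\rL^\infty(0,T;\rC^\alpha(\overline G))$ is bounded in terms of the data and $\|u\|_{\bE_v}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:form}, the bilinear form in the equation for $h$ is bounded on $\rH^1(G)$ and coercive up to a shift.
The Galerkin method gives a solution $h \in \rC([0,T];\rL^2) \cap \rL^2(0,T;\rH^1)$.
Testing with $1$ and with $h_-$ shows that $\int h$ is constant and $h \ge 0$.
Testing with $p h^{p-1}$ yields
\begin{equation*}
    \ddt \|\phi\|^2 + 4 d_h \frac{p-1}{p} \|\nabla \phi\|^2 = 2(p-1) \int \phi\, u \cdot \nabla \phi,
\end{equation*}
which implies \eqref{eq:power}.
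To justify this test, we first replace $h^p$ by $(h + \kappa)^p$ if $p < 0$, and we continue it as a quadratic polynomial for $h \ge 1/\kappa$ if $p \ge 2$. Then \eqref{eq:form} and Gronwall's lemma give bounds that are uniform as $\kappa \to 0$.
In particular, $\sup_t \|h^{\pm1}\| \le C_M$.

By \eqref{eq:power} and Nash's inequality in \eqref{eq:GN},
\begin{equation*}
    \ddt \|\phi\|^2 + d_h \|\phi\|_{\rH^1}^2 \le C_M\, p^2 \|\phi\|_{\rH^1}^{7/4} \|\phi\|_1^{1/4}, \quad \text{so} \quad \ddt \|\phi\|^2 \le C_M\, p^{16} \|\phi\|_1^2.
\end{equation*}
We take $p = \pm 2^j$ and set $m_j = \max\{\|h_0^{\pm1}\|_\infty, \sup_t \|h^{\pm1}\|_{2^j}\}$.
Then $m_j \le (C_M 2^{16j})^{2^{-j}} m_{j-1}$ for $j \ge 2$. The product of these factors converges, which proves (a).

For the concentration, we set $\pi(A) = \min\{A_+,1\}$ and solve the penalized equation
\begin{equation*}
    \dot A + \dv\bigl(\pi(A) u - d_A \nabla A\bigr) + j (A-1)_+ = 0, \qquad j \in \mathbb{N},
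\end{equation*}
with zero total flux.
By \eqref{eq:form}, the contraction principle in $\rC(\rL^2) \cap \rL^2(\rH^1)$ applies on short time intervals of fixed length. Testing with $A_-$ gives $A \ge 0$.

Let $\zeta$ be the difference of two solutions of the equation for $h$, of the penalized equation, or of the variational inequality. Let $d$ be the corresponding diffusion coefficient. In each case, monotonicity gives
\begin{equation*}
    \frac12 \ddt \|\zeta\|^2 + d \|\nabla \zeta\|^2 \le \bigl(\|\zeta u_1\| + C_M \|u_1 - u_2\|\bigr) \|\nabla \zeta\|.
\end{equation*}
With \eqref{eq:form}, this proves (b), and hence uniqueness.

Now let $y$ be $h$ or the penalized concentration, and extend $y$ and $u$ to $t < 0$ by their initial values.
For $t < 0$, the equation then holds with the right-hand side $g = \dv(y(0) v_0 - d \nabla y(0))$, which lies in $\rL^2(G)$ by Assumption~\ref{asu}(c).
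The quotient $\zeta = (y - y(\cdot - k))/k$ vanishes at $t = 0$.
It satisfies \eqref{eq:bal diff} with $(u - u(\cdot - k))/k$ in place of $u_1 - u_2$ and with the additional term $2k^{-1} \mathbf{1}_{(0,k)}(t) \|g\| \|\zeta\|$.
Gronwall's lemma and the limit $k \to 0$ give \eqref{eq:z dot}, uniformly in $j$.
Testing the penalized equation with $1$ shows that $j\int (A-1)_+$ is bounded.
We test it with $\tilde A - A$ and let $j \to \infty$ along a subsequence. By compactness and the weak lower semicontinuity of $\|\nabla A\|^2$, the limit solves \eqref{eq:bal}. It satisfies $0 \le A \le 1$ and (c).

For (d), fix $t$, let $y \in \{h,A\}$, and let $B_{2r} \subset G$ be a disc.
Let $\chi$ be a standard cut-off function between $B_r$ and $B_{2r}$, and let $\bar y$ be the mean of $y$ over $B_{2r} \setminus B_r$.
The variation $-\chi^2(y - \bar y)$ is allowed in both lines of \eqref{eq:bal}. Poincar\'e's inequality then gives
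\begin{equation*}
    \int_{B_r} |\nabla y|^2 \le C_0 \int_{B_{2r} \setminus B_r} |\nabla y|^2 + C_M \bigl(r^{2/3} \|u\|_3^2 + r \|\dot y\|\bigr).
\end{equation*}
Near $\del G$, the same holds with $C_0 = C_0(G)$ after a bi-Lipschitz flattening and an even reflection.
Hole filling and Morrey's lemma, see Appendix~\ref{sec:app}, give (d).
\end{proof}

\subsection{The momentum equation with given coefficients}\label{ssec:mom}
\

We shall use that
\begin{equation}\label{eq:force}
    (R - D(v)) \cdot v \le C + Ch|v| - \tfrac{c_\ro}{2} |v|^3.
\end{equation}
We begin with an estimate for differences.

\begin{lem}\label{lem:diff}
For $i = 1,2$, let $v_i$ solve the momentum problem for an admissible $z_i$, with $\gamma_i$, $\beta_i$ and $f_{\ra,i}$ in place of $\gamma$, $\beta$ and $f_\ra$. The initial values may differ.
Set $w = v_1 - v_2$, $\zeta = z_1 - z_2$, $a = 1 + \|\dot v_2\|^2 + \|\dot h_1\|_{\rH^1}^2 \in \rL^1(0,T)$ and
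\begin{equation}\label{eq:kappa}
    \kappa = \max_K |\gamma_1 - \gamma_2| + |\beta_1 - \beta_2| + \|f_{\ra,1} - f_{\ra,2}\|_{\rL^\infty(0,T;\rL^2)}^2.
\end{equation}
Then for every $L \ge 4$,
\begin{equation}\label{eq:mom diff}
    \ddt \int h_1 |w|^2 \le C(L + a) \bigl(\|w\|^2 + e^{-L}\bigr) + C \bigl(\|\zeta\|_\infty^2 + \|\nabla \zeta\|^2 + \kappa\bigr).
\end{equation}
Here $C$ also depends on bounds for $\|v_i\|_{\bE_v}$, $\|z_i\|_{\bE_z}$ and $|\log h_i|$, but not on $L$.
\end{lem}

\begin{proof}
Let $q = P_1/P_2$. Subtracting the two equations gives
\begin{equation*}
    \begin{aligned}
        \rho h_1 \dot w + D(v_1) - D(v_2) &= \dv\bigl(P_1(\tau_1 - \tau_2)\bigr) + (q-1) \bigl(\rho h_2 \dot v_2 + D(v_2) - R_2\bigr)\\
        &\quad + P_2 \tau_2 \nabla q - \rho (h_1 - h_2) \dot v_2 + R_1 - R_2.
    \end{aligned}
\end{equation*}
We multiply by $w$ and integrate.
We use \eqref{eq:flow weight} for each solution, with the weight $P_1$ and with the other stress as $\tilde\tau$. Adding the two inequalities yields
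\begin{equation*}
    \int w \cdot \dv\bigl(P_1(\tau_1 - \tau_2)\bigr) \le C \kappa.
\end{equation*}
Next, we have $|q - 1| \le C|\zeta|$ and $|\nabla q| \le C(|\nabla \zeta| + |\zeta| |\nabla h_2|)$.
Since $(D(v_1) - D(v_2)) \cdot w \ge \frac{c_\ro}{2} |v_2 - v_\ro| |w|^2$, Young's inequality gives
\begin{equation*}
    \int (q-1) D(v_2) \cdot w \le \int (D(v_1) - D(v_2)) \cdot w + C \|\zeta\|_\infty^2 \|v_2 - v_\ro\|_3^3.
\end{equation*}
For the basal stress, we have $(\theta_1 - \theta_2) \cdot w \ge -2|\beta_1 - \beta_2|$.
Indeed, suppose that $w \ne 0$ and, say, $|v_1| \ge |v_2|$. Replacing $\beta_1$ by $\beta_2$ changes $\theta_1$ by at most $|\beta_1 - \beta_2|/|v_1|$, and \eqref{eq:basal} is a monotone relation for fixed $\beta$.
Moreover, $w^\perp \cdot w = 0$, and $b$ is locally Lipschitz in $z$. Altogether,
\begin{equation*}
    \int h_1 \dot w \cdot w \le C a \|w\|^2 + C \bigl(\|\zeta\|_\infty^2 + \|\nabla \zeta\|^2 + \kappa\bigr).
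\end{equation*}
Finally, H\"older's inequality, \eqref{eq:Trud} and the bound $y^{1-3/L} \le e^3 (y + e^{-L})$ for $y \ge 0$ give
\begin{equation*}
    \int \dot h_1 |w|^2 \le \|\dot h_1\|_L \|w\|^{2(1 - 3/L)} \|w\|_3^{6/L} \le C \sqrt{L}\, \|\dot h_1\|_{\rH^1} \bigl(\|w\|^2 + e^{-L}\bigr). \qedhere
\end{equation*}
\end{proof}

The next lemma serves for all limit passages in the momentum equation.
By the \emph{problem with viscosity} $\nu > 0$, we mean \eqref{eq:mom} with $\hat\tau = \tau + \nu \eps(v)$ in place of $\tau$, together with $v(0) = v_0$, $v \in \rL^\infty(0,T;\rH^1_0)$, \eqref{eq:basal} and \eqref{eq:max}.
Viscosity $\nu = 0$ refers to Definition~\ref{def:sol}, with $\hat\tau = \tau$.

\begin{lem}\label{lem:closed}
Let $z_j$ be admissible and bounded in $\rH^1(0,T;\rH^1)$, with $\log h_j$ uniformly bounded. Suppose that $z_j$ converges in $\rL^2((0,T) \times G)$ to an admissible $z$.
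Let $\gamma_j \to \gamma$ uniformly, $\beta_j \to \beta$ and $0 \le \nu_j \to 0$.
Let $v_j$ solve the corresponding problems with viscosity $\nu_j$, and suppose that $v_j$ is bounded in $\bE_v$.
If $\nu_j > 0$, suppose also that $\sqrt{\nu_j}\, \|\eps(v_j(t))\|$ and $\sqrt{\nu_j}\, \|\nabla z_j(t)\|_\infty$ are uniformly bounded.

Then a subsequence converges in $\rC([0,T];\rL^q)$, for all $q < 3$, to a solution $v$ of the momentum problem for $z$. The weak-$*$ limit of $\tau_j$ is a corresponding stress.
\end{lem}

\begin{proof}
For $\nu_j = 0$ by definition, and for $\nu_j > 0$ by integration by parts, we have
\begin{equation}\label{eq:flow j}
    \int v_j \cdot \dv \hat\tau_j + \gamma_j(\tau_j) \le \int v_j \cdot \dv \tilde\tau + \gamma_j(\tilde\tau) \quad \text{for all } \tilde\tau \in \cK.
\end{equation}
The equation gives $\dv \hat\tau_j = D(v_j)/P_j + r_j$, where
\begin{equation*}
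    r_j = (\rho h_j \dot v_j - R_j)/P_j - \hat\tau_j \nabla \log P_j
\end{equation*}
is bounded in $\rL^2((0,T) \times G)$.
As in Lemma~\ref{lem:flow}(b), $v_j$ is therefore bounded in $\rL^2(0,T;\BD)$.
By the Aubin--Lions lemma, a subsequence converges in $\rL^2(0,T;\rL^1)$ and almost everywhere.
The bound in $\bE_v$ upgrades this to convergence in $\rC([0,T];\rL^q)$ for $q < 3$.

We may assume that $z_j \to z$ almost everywhere, that $\tau_j \to \tau$ and $\theta_j \to \theta$ weakly-$*$, and that $r_j \to r$ weakly in $\rL^2$.
We also have $\hat\tau_j - \tau_j \to 0$ in $\rL^2$, and $D(v_j) \to D(v)$ weakly in $\rL^{3/2}$.
Hence \eqref{eq:mom} and \eqref{eq:basal} hold in the limit, $\tau$ takes values in $K$, and $\dv \tau = D(v)/P + r$.

We integrate \eqref{eq:flow j} over a time interval.
The term $v_j \cdot r_j$ converges. Fatou's lemma applies to $v_j \cdot D(v_j)/P_j \ge -C$, and the term with $\gamma_j(\tau_j)$ is lower semicontinuous by convexity.
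So \eqref{eq:flow} holds after integration over any interval.
Since $v$ is weakly continuous in $\rL^3$, it holds for all $\tilde\tau$ at every Lebesgue point of $t \mapsto \int v \cdot \dv \tau + \gamma(\tau)$.
\end{proof}

\begin{prop}\label{prop:mom}
Let $z$ be admissible with $|\log h| \le N$.
Then the momentum problem for $z$ has a unique solution, and for all $t \in [0,T]$,
\begin{equation}\label{eq:v dot}
    \|v(t)\|_3^3 + \int_0^t \|\dot v\|^2 \srd r \le C_N + C_N \int_0^t \bigl\| |\dot z|\, v \bigr\|^2 + \|\dot z\|_{\rH^1} (1 + \|v\|) \srd r.
\end{equation}
\end{prop}

\begin{proof}
For two solutions, \eqref{eq:mom diff} gives $\|w(t)\|^2 \le C e^{CL(t-s)} (\|w(s)\|^2 + e^{-L})$.
If $w(s) = 0$ and $t - s < 1/C$, the limit $L \to \infty$ gives $w(t) = 0$. This proves uniqueness.

For existence, we use reflection and mollification to choose smooth $z_j \to z$ in $\rH^1(0,T;\rH^1)$ with the same pointwise bounds.
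We choose $0 < \nu_j \le 1/j$ with $\sqrt{\nu_j}\, \|z_j\|_{\rC^2([0,T] \times \overline G)} \le 1$.
We set $\beta_j = \beta + \nu_j$, $\gamma_j(\tau) = \gamma(\tau) + \nu_j |\tau|^2$ and
\begin{equation*}
    W_j(\eps) = \max_{\tau \in K} \bigl(\tau : \eps - \gamma_j(\tau)\bigr) + \gamma_j(0) + \tfrac{\nu_j}{2} |\eps|^2.
\end{equation*}
We drop the index $j$ for now.
The function $W$ is strongly convex, and $\hat\tau = \nabla W(\eps)$ is Lipschitz continuous in $\eps$.
Since $0 \in K$, and by convexity,
\begin{equation}\label{eq:W}
    \tfrac{\nu}{2} |\eps|^2 \le W(\eps) \le \hat\tau : \eps + C.
\end{equation}
We solve the problem with viscosity $\nu$ by the Galerkin method in $\rH^1_0$.
Testing with $\dot v$ shows that $\cE = \int P\, W(\eps(v)) + \frac{c_\ro}{3} |v - v_\ro|^3$ satisfies
\begin{equation}\label{eq:energy}
    \dot\cE + \rho \int h |\dot v|^2 \le \int \dot P\, W(\eps(v)) + R \cdot \dot v - D(v) \cdot \dot v_\ro.
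\end{equation}
With Korn's inequality, this bounds the Galerkin solutions in $\rH^1(0,T;\rL^2) \cap \rL^\infty(0,T;\rH^1_0)$.
A subsequence converges in $\rC([0,T];\rL^4)$ by compactness, and then in $\rL^2(0,T;\rH^1_0)$ by strong monotonicity.
The limit is a solution, and it satisfies \eqref{eq:energy} integrated from $0$ to $t$.

We must estimate $\int \dot P\, W$ without using $\|\dot P\|_\infty$.
To this end, we test the equation with $\psi v$, where $\psi = |\dot z|$.
Using $|\dot P| \le C_N \psi P$, \eqref{eq:W} and \eqref{eq:force}, we obtain
\begin{equation*}
    \int |\dot P|\, W(\eps(v)) \le C_N \bigl(\|\dot v\| \|\psi v\| + \|\psi\|_{\rH^1} (1 + \|v\|) + \nu \|\nabla \psi\|_\infty \|\eps(v)\| \|v\|\bigr).
\end{equation*}
By the choice of $\nu$, the last term is at most $C_N(1 + \cE)$. Since $|R| \le C_N(1 + |v|)$, it follows that
\begin{equation*}
    \cE(t) + \int_0^t \|\dot v\|^2 \srd r \le C_N + C_N \int_0^t \cE + \|\psi v\|^2 + \|\dot z\|_{\rH^1} (1 + \|v\|) \srd r.
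\end{equation*}
Gronwall's lemma gives \eqref{eq:v dot} for $(v_j,z_j)$.
As $\|\psi v\|^2 \le C \|\dot z\|_{\rH^1}^2 (1 + \cE)$, it also bounds $\cE$ and $\|v_j\|_{\bE_v}$ uniformly in $j$.
Lemma~\ref{lem:closed} now yields a solution.
The right-hand side of \eqref{eq:v dot} converges, because $\dot z_j \to \dot z$ in $\rL^2(0,T;\rH^1)$ and $v_j \to v$ in $\rC([0,T];\rL^{5/2})$.
\end{proof}

\subsection{The multiplier estimate}\label{ssec:mult}
\

We shall construct solutions by delaying the drift.
A \emph{retarded solution} is defined as in Definition~\ref{def:sol}, except that \eqref{eq:bal} holds with
\begin{equation}\label{eq:delay}
    u(t) = v\bigl(\max\{\min\{t,t_0\},\, t - \eta\}\bigr)
\end{equation}
for some $t_0, \eta \ge 0$. Solutions correspond to $\eta = 0$.

In this subsection, $(v,z)$ is a retarded solution on some interval $[0,T'] \subset [0,T]$, and the constants do not depend on $T'$, $t_0$ or $\eta$.
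For a \emph{time-independent} function $\phi \in \rH^1(G) \cap \rL^\infty(G)$, we set
\begin{equation*}
    \ell = \log h, \quad y(t) = \|\phi v(t)\|^2, \quad Y(t) = \sup_{r \le t} y(r), \quad Z(t) = \sup_{r \le t} \int h(r)^4 + h(r)^{-4}.
\end{equation*}
Note that $\|\phi u(t)\|^2 \le Y(t)$ and $Z \ge 2|G|$.

\begin{lem}\label{lem:two}
For almost every $t$,
\begin{align}
    \dot y + c \int \frac{\phi^2 |v|^3}{h} &\le C \sqrt{y} \bigl(\|\phi\|_{\rH^1} + \|\phi \nabla \ell\|\bigr) + C \int \phi^2 \Bigl(1 + \frac1h\Bigr), \label{eq:one}\\
    \|\phi \nabla \ell\|^2 &\le \frac{2}{d_h} \ddt \int \phi^2 \ell + C \|\phi u\|^2 + C \|\nabla \phi\|^2. \label{eq:two}
\end{align}
Moreover, for $s \le t$,
\begin{equation}\label{eq:two int}
    \int_s^t \|\phi \nabla \ell\|^2 \srd r \le C Z(s) \|\phi\|_4^2 + C(t-s) \bigl(Y(t) + \|\phi\|_{\rH^1}^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega = \phi^2/h$, so that $h \nabla \omega = 2\phi \nabla \phi - \phi^2 \nabla \ell$.
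We use \eqref{eq:flow weight} with the weight $\omega P$ and $\tilde\tau = 0$. Since $P \le P^* h$ and $K$ is bounded, we obtain
\begin{equation*}
    \int \omega v \cdot \dv(P\tau) \le \int P |\tau| |v| |\nabla \omega| + 2 \omega P \le C \sqrt{y} \bigl(\|\nabla \phi\| + \|\phi \nabla \ell\|\bigr) + C \|\phi\|^2.
\end{equation*}
Multiplying \eqref{eq:mom} by $\omega v$ and using \eqref{eq:force}, we get \eqref{eq:one}.
The choice $\varphi = \omega$ in \eqref{eq:bal} gives
\begin{equation*}
    \ddt \int \phi^2 \ell = \int (u - d_h \nabla \ell) \cdot (2\phi \nabla \phi - \phi^2 \nabla \ell),
\end{equation*}
and \eqref{eq:two} follows from Young's inequality.
Finally, we have $\ell(t) - \ell(s) \le h(t)^{1/2} + h(s)^{-1}$. By conservation of mass, the right-hand side has $\rL^2$-norm at most $CZ(s)$.
Integrating \eqref{eq:two} thus gives \eqref{eq:two int}.
\end{proof}

We use these inequalities three times. First, the drag yields the subcritical multiplier bound in terms of $Z$.

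\begin{lem}\label{lem:mult}
For all $t$, we have $\sup_{r \le t} [v(r)]^2 \le C Z(t)$.
\end{lem}

\begin{proof}
Let $\Lambda \ge 1$. By Young's inequality, $2\Lambda |v|^2 \le c|v|^3/h + C \Lambda^3 h^2$. So \eqref{eq:one} implies, on $(0,t)$,
\begin{equation*}
    \dot y + \Lambda y \le \frac{C}{\Lambda} \bigl(\|\phi\|_{\rH^1}^2 + \|\phi \nabla \ell\|^2\bigr) + C \Lambda^3 Z(t) \|\phi\|_4^2.
\end{equation*}
By \eqref{eq:two int}, the integral of the right-hand side over any subinterval of length at most $1/\Lambda$ is bounded by
\begin{equation*}
    B = C \Lambda^{-2} \bigl(Y(t) + \|\phi\|_{\rH^1}^2\bigr) + C \Lambda^2 Z(t) \|\phi\|_4^2.
\end{equation*}
Duhamel's formula gives $Y(t) \le y(0) + B \sum_{k \ge 0} e^{-k}$, and $y(0) \le \|v_0\|_4^2 \|\phi\|_4^2$.
If $\Lambda$ exceeds a suitable constant $\Lambda_0$, we can absorb $Y(t)$. With \eqref{eq:GN}, we arrive at
\begin{equation*}
    Y(t) \le C \Lambda^{-2} \|\phi\|_{\rH^1}^2 + C \Lambda^2 Z(t) \|\phi\| \|\phi\|_{\rH^1}.
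\end{equation*}
The choice $\Lambda = \Lambda_0 (\|\phi\|_{\rH^1}/\|\phi\|)^{1/4}$ gives $Y(t) \le C Z(t) \|\phi\|_{\rH^1}^{3/2} \|\phi\|^{1/2}$.
By density, this holds for all $\phi \in \rH^1(G)$.
\end{proof}

Second, we control $Z$ on short intervals. It is decisive that $T_0$ below does not depend on $Z(s)$.

\begin{lem}\label{lem:step}
There are a constant $T_0 > 0$ and a nondecreasing function $\Gamma$, both depending only on the data, such that
\begin{equation}\label{eq:step}
    0 \le t - s \le T_0 \quad \text{and} \quad \int_s^t \|1/h\| \srd r \le 1
\end{equation}
imply $Z(t) \le \Gamma(Z(s))$.
\end{lem}

\begin{proof}
Let $T_0 \le 1$. We drop the cubic term in \eqref{eq:one}, integrate, and use the Cauchy--Schwarz inequality in time. This gives
\begin{equation*}
    Y(t) \le Y(s) + \tfrac14 Y(t) + C T_0^2 \|\phi\|_{\rH^1}^2 + C T_0 \int_s^t \|\phi \nabla \ell\|^2 \srd r + C \|\phi\|_4^2.
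\end{equation*}
We insert \eqref{eq:two int}. For small $T_0$, we can absorb $Y(t)$ and obtain
\begin{equation*}
    Y(t) \le 2Y(s) + C_1 T_0^2 \|\phi\|_{\rH^1}^2 + C Z(s) \|\phi\|_4^2,
\end{equation*}
where $C_1$ depends only on the data. This is the precise form of \eqref{eq:idea}.
We decrease $T_0$ so that $64 (C_1 + 1) T_0^2 \le d_h^2$.
By Lemma~\ref{lem:mult} at time $s$, \eqref{eq:form} and \eqref{eq:GN}, there is a nondecreasing function $\Gamma_0$ such that
\begin{equation*}
    \|\phi u(t)\|^2 \le Y(t) \le \frac{d_h^2}{64} \|\nabla \phi\|^2 + \Gamma_0(Z(s)) \|\phi\|^2.
\end{equation*}
For each $t$ satisfying \eqref{eq:step}, this holds for all $\phi$. We may therefore choose $\phi = h(t)^{\pm2}$.
Then \eqref{eq:power} with $p = \pm4$ becomes
\begin{equation*}
    \ddt \int h^{\pm4} \le \frac{64}{d_h}\, \Gamma_0(Z(s)) \int h^{\pm4},
\end{equation*}
and Gronwall's lemma concludes the proof.
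\end{proof}

Third, for solutions without delay, we verify the second condition in \eqref{eq:step}.

\begin{prop}\label{prop:Z}
There is a constant $Z_*$, depending only on the data, such that every solution on an interval $[0,T'] \subset [0,T]$ satisfies $Z(T') \le Z_*$.
\end{prop}

\begin{proof}
We add \eqref{eq:one} and \eqref{eq:two}, both with $\phi = 1$, and \eqref{eq:power} with $p = -1$.
Since $u = v$, the right-hand side of \eqref{eq:power} is at most $\int (c|v|^3 + C)/h$.
As $\int h$ is constant, the nonnegative quantity
\begin{equation*}
    H = \|v\|^2 + \frac{2}{d_h} \int (h - \log h) + \int \frac1h
\end{equation*}
satisfies $\dot H + d_h \|\nabla h^{-1/2}\|^2 \le C(1 + H)$.
Hence $h^{-1/2}$ is bounded in $\rL^\infty(0,T';\rL^2) \cap \rL^2(0,T';\rH^1)$, and \eqref{eq:GN} gives $\int_0^{T'} \|1/h\|^2 \srd r \le C_2$.
Thus \eqref{eq:step} holds whenever $0 \le t - s \le \min\{T_0, 1/C_2\}$.
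A fixed number of applications of Lemma~\ref{lem:step} proves the claim.
\end{proof}

\begin{prop}\label{prop:all}
A retarded solution on $[0,T']$ satisfies \eqref{eq:bounds} on this interval, with a constant that depends only on the data and on an upper bound for $Z(T')$.
\end{prop}

\begin{proof}
In this proof, constants may depend on that upper bound.
Lemma~\ref{lem:mult} bounds $[v]$, $[u]$ and $\|v\|$. Lemma~\ref{lem:bal}(a) then bounds $\log h$.
By the uniqueness in Proposition~\ref{prop:mom}, $v$ satisfies \eqref{eq:v dot}.
By \eqref{eq:form}, the integrand on the right-hand side of \eqref{eq:v dot} is at most $\epsilon \|\dot z\|_{\rH^1}^2 + C_\epsilon (1 + \|\dot z\|^2)$.
Set $X(t) = \int_0^t \|\dot v\|^2 \srd r$ and note that $\int_0^t \|\dot u\|^2 \srd r \le X(t)$.
With \eqref{eq:z dot}, we obtain
\begin{equation*}
    \|v(t)\|_3^3 + X(t) \le C \epsilon X(t) + C_\epsilon + C_\epsilon \int_0^t X(r) \srd r.
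\end{equation*}
For small $\epsilon$, Gronwall's lemma bounds $v$ in $\bE_v$.
Lemma~\ref{lem:bal}(c) and (d) give the bounds for $z$.
Finally, \eqref{eq:mom} bounds $\dv \tau$ in $\rL^2(0,T';\rL^{3/2})$, and Lemma~\ref{lem:flow}(b) gives the bound in $\BD$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{ssec:proof}
\

By Propositions~\ref{prop:Z} and~\ref{prop:all}, every solution satisfies \eqref{eq:bounds}.
Uniqueness is a special case of Theorem~\ref{thm:limit}(a) below, whose proof applies to any two solutions.

For existence, suppose that a solution is given on $[0,t_0]$ with $0 \le t_0 < T$. For $t_0 = 0$, it consists of the initial data.
Let $\eta > 0$.
If $v$ is known on $[0,t_0 + k\eta]$, then \eqref{eq:delay} determines $u$ on $[0,t_0 + (k+1)\eta]$.
On the latter interval, Lemma~\ref{lem:bal} yields $z$, and then Proposition~\ref{prop:mom} yields $v$.
By the uniqueness in these two results, the new functions extend the old ones.
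After finitely many steps, we have a retarded solution $(v_\eta,z_\eta)$ on $[0,T]$.

We have $Z(t_0) \le Z_*$ and $\|1/h(t)\| \le (|G| Z(t))^{1/4}$. Set
\begin{equation*}
    T_1 = \min\bigl\{T_0, (|G|\, \Gamma(Z_*))^{-1/4}\bigr\}, \qquad t_1 = \min\{t_0 + T_1, T\}.
\end{equation*}
By Lemma~\ref{lem:step}, the integral $\int_{t_0}^t \|1/h_\eta\| \srd r$ cannot reach the value $1$ before $t_1$. Hence $Z(t_1) \le \Gamma(Z_*)$.
By Proposition~\ref{prop:all}, the bounds \eqref{eq:bounds} hold on $[0,t_1]$, uniformly in $\eta$.

Along a sequence $\eta \to 0$, $z_\eta$ converges weakly-$*$ in $\bE_z$ and strongly in $\rC([0,t_1];\rL^2)$ to an admissible $z$.
By Lemma~\ref{lem:closed}, we may assume that $v_\eta$ converges in $\rC([0,t_1];\rL^2)$ to the solution $v$ of the momentum problem for $z$.
Since $\|u_\eta(t) - v_\eta(t)\| \le C\sqrt{\eta}$, the fluxes $h_\eta u_\eta$ and $A_\eta u_\eta$ converge in $\rL^2$ to $hv$ and $Av$.
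Using the weak lower semicontinuity of $\|\nabla A\|^2$, we pass to the limit in \eqref{eq:bal}, integrated over arbitrary time intervals.
Thus $(v,z)$ is a solution on $[0,t_1]$.
Since $T_1$ does not depend on $t_0$, we reach $T$ in finitely many steps. \qed

\section{Continuous dependence and the plastic limit}\label{sec:limit}

The second main result shows that the solution depends continuously on the data and on the constitutive laws. The singular limit is a special case.

\begin{thm}\label{thm:limit}
For every $T > 0$, there are constants $C > 0$ and $\vartheta > 0$ with the following properties.
\begin{enumerate}[(a)]
    \item Let $(v_1,z_1)$ and $(v_2,z_2)$ be solutions on $[0,T]$ for two choices of $v_0$, $z_0$, $f_\ra$, $\gamma$ and $\beta$ that satisfy Assumption~\ref{asu}. With $\kappa$ from \eqref{eq:kappa}, we have
    \begin{equation*}
        \sup_{[0,T]} \bigl(\|v_1 - v_2\| + \|z_1 - z_2\|_\infty\bigr) \le C \bigl(\|v_1(0) - v_2(0)\|^2 + \|z_1(0) - z_2(0)\|^2 + \kappa\bigr)^\vartheta.
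    \end{equation*}
    \item Let $(v^{\delta,\beta},z^{\delta,\beta})$ be the solution for one of the laws \eqref{eq:stress}, with $\delta \in (0,1]$ and $\beta \in [0,1]$.
    Let $(v,z)$ be the solution with the same data for the plastic law and dry friction. Then
    \begin{equation*}
        \sup_{[0,T]} \bigl(\|v^{\delta,\beta} - v\| + \|z^{\delta,\beta} - z\|_\infty\bigr) \le C (\delta + \beta)^\vartheta.
    \end{equation*}
    Every weak-$*$ limit point of the regularized stresses as $(\delta,\beta) \to 0$ is a plastic stress for $(v,z)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{lem:diff}. Both solutions satisfy \eqref{eq:bounds}.
In particular, $\int_0^T a \srd t \le C$, and \eqref{eq:BG} gives
\begin{equation*}
    \|\zeta\|_\infty^2 \le C \bigl(L \|\zeta\|_{\rH^1}^2 + e^{-L}\bigr) \quad \text{for all } L \ge 4.
\end{equation*}
The factor $L$ thus appears in front of the highest-order term in \eqref{eq:mom diff}.
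We compensate for it by giving the balance laws the weight $L$, and set
\begin{equation*}
    Q = \int h_1 |w|^2 + C_3 L \|\zeta\|^2 + e^{-L} + \kappa.
\end{equation*}
If the constant $C_3$ is large enough, \eqref{eq:mom diff} and \eqref{eq:bal diff} give $\dot Q \le C_4 (L + a) Q$, with $C_4$ independent of $L$.
Let $m = \|w\|^2 + \|\zeta\|^2 + \kappa$. For $0 \le t - s \le 1/(4C_4)$, it follows that
\begin{equation*}
    m(t) \le C e^{L/4} \bigl(L\, m(s) + e^{-L}\bigr).
\end{equation*}
If $m(s) = 0$, we let $L \to \infty$. Otherwise, we take $L = \max\{4, -\log m(s)\}$.
Since $m \le C$, we obtain $m(t) \le C m(s)^{1/2}$ in all cases.
Iteration gives $\sup m \le C m(0)^{2^{-k}}$ with $k = \lceil 4C_4 T \rceil$.
Interpolation between $\rL^2$ and $\rC^\alpha$ gives $\|\zeta\|_\infty \le C \|\zeta\|^{\alpha/(1+\alpha)}$, and (a) follows.

In (b), we have $\kappa \le \delta + \beta$, so the estimate follows from (a). The last assertion follows from Lemma~\ref{lem:closed}.
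\end{proof}

\section{Landfast states}\label{sec:fast}

We now determine when the model produces ice that is exactly at rest.
In this section, $(v,z)$ denotes the solution for $\gamma = 0$ and $\beta = 0$.
Let $\Phi(\eps) = \max_{\tau \in K} \tau : \eps$. For the ellipse, $\Phi(\eps) = \frac{1+k_\rt}{2} |\bS^{1/2} \eps| - \frac{1-k_\rt}{2} \tr \eps$.
The load on resting ice and the dissipation of a virtual velocity $\varphi$ are
\begin{equation*}
    F_z = f_\ra + c_\ro |v_\ro| v_\ro + \rho h\, C_{\mathrm{cor}}\, v_\ro^\perp, \qquad \cD_z(\varphi) = \int P\, \Phi(\eps(\varphi)) + b\, |\varphi|.
\end{equation*}
Let $\hat z$ solve \eqref{eq:bal} with $u = 0$ and $\hat z(0) = z_0$. Its components solve the heat equations with Neumann conditions.
We define the \emph{load factor}
\begin{equation*}
    \mu(t) = \sup_{0 \ne \varphi \in \rH^1_0(G)^2} \frac{\int F_{\hat z}(t) \cdot \varphi}{\cD_{\hat z(t)}(\varphi)}.
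\end{equation*}
It can be computed without solving the coupled system. The third main result is the following.

\begin{thm}\label{thm:fast}
Let Assumption~\ref{asu} hold, and let $T > 0$.
\begin{enumerate}[(a)]
    \item Let $v_0 = 0$. Then $v \equiv 0$ on $[0,T]$ if and only if $\mu \le 1$ almost everywhere in $(0,T)$.
    This condition is also necessary and sufficient for the regularized velocities $v^{\delta,\beta}$ to tend to zero in $\rC([0,T];\rL^2)$ as $(\delta,\beta) \to 0$.
    \item Let $\mu \le \bar\mu < 1$ almost everywhere in $(0,T)$. Then there are $r, C > 0$, depending also on $\bar\mu$, such that $\|v_0\|_{\rH^1} \le r$ implies
    \begin{equation*}
        v(t) = 0 \quad \text{for} \quad C \|v_0\| \le t \le T.
    \end{equation*}
\end{enumerate}
\end{thm}

The proof uses the duality of limit analysis.

\begin{lem}\label{lem:dual}
Let $z$ be admissible with $|\log h| \le N$, and fix $t$.
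Then $\cD_z(\varphi) \ge c_N \|\varphi\|$ for all $\varphi \in \rH^1_0(G)^2$.
Moreover, a function $g \in \rL^2(G)^2$ satisfies $\int g \cdot \varphi \le \cD_z(\varphi)$ for all such $\varphi$ if and only if
\begin{equation*}
    g = -\dv(P \tilde\tau) + b \tilde\theta \quad \text{for some } \tilde\tau \in \cK \text{ and } |\tilde\theta| \le 1.
\end{equation*}
If $g \in \rL^2((0,T) \times G)^2$ has this property for almost every $t$, then $\tilde\tau$ and $\tilde\theta$ can be chosen measurable in $(t,x)$.
\end{lem}

\begin{proof}
Let $\tau_c$ be an interior point of $K$. Since $\Phi \ge 0$ and $\int \eps(\varphi) = 0$, inequality \eqref{eq:Strauss} gives
\begin{equation*}
    \cD_z(\varphi) \ge c_N \int \Phi(\eps(\varphi)) - \tau_c : \eps(\varphi) \ge c_N \|\eps(\varphi)\|_1 \ge c_N \|\varphi\|.
\end{equation*}
Consider the set of all $-\dv(P\tilde\tau) + b\tilde\theta$ with $\tilde\tau \in \rL^\infty(G;K)$ and $|\tilde\theta| \le 1$.
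It is convex and weakly compact in $\rH^{-1}$, and its support function is $\cD_z$.
The equivalence thus follows from the Hahn--Banach theorem. Note that $\dv \tilde\tau = (b\tilde\theta - g)/P - \tilde\tau \nabla \log P$ lies in $\rL^2$.
The last assertion follows from the same argument in $\rL^2(0,T;\rH^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For $v = 0$, condition \eqref{eq:flow} is void, and \eqref{eq:basal} reduces to $|\theta| \le 1$.
Equation \eqref{eq:mom} becomes $F_z = -\dv(P\tau) + b\theta$.
By Lemma~\ref{lem:dual}, $(0,\hat z)$ is a solution if and only if $\mu \le 1$ almost everywhere.
Uniqueness and Theorem~\ref{thm:limit}(b) give (a).

For (b), let $r \le 1$. We compare $(v,z)$ with $(0,\hat z)$. Theorem~\ref{thm:limit}(a) gives $\|z - \hat z\|_\infty \le C r^{2\vartheta}$.
By the coercivity in Lemma~\ref{lem:dual}, it follows that $\int F_z \cdot \varphi \le (\bar\mu + C r^{2\vartheta})\, \cD_z(\varphi)$.
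So for small $r$, there is $c_1 > 0$ such that
\begin{equation*}
    \int F_z \cdot \varphi + c_1 \|\varphi\| \le \cD_z(\varphi) \quad \text{for all } \varphi \in \rH^1_0(G)^2.
\end{equation*}
At a time with $v \ne 0$, we apply Lemma~\ref{lem:dual} to $g = F_z + c_1 v/\|v\|$.
With the resulting $\tilde\tau$, inequality \eqref{eq:flow weight} yields
\begin{equation*}
    \int v \cdot \dv(P\tau) \le \int v \cdot \dv(P\tilde\tau) \le \int \bigl(b|v| - F_z \cdot v\bigr) - c_1 \|v\|.
\end{equation*}
We multiply \eqref{eq:mom} by $v$ and use $\theta \cdot v = |v|$ and $(D(v) - D(0)) \cdot v \ge 0$. This gives $\rho \int h \dot v \cdot v \le -c_1 \|v\|$.
Moreover, by \eqref{eq:bounds},
\begin{equation*}
    \int \dot h |v|^2 \le \|\dot h\|_{12} \|v\|_{12/5} \|v\| \le C \|\dot h\|_{\rH^1} \|v\|^{3/2}.
\end{equation*}
Hence, wherever $V = \|h^{1/2} v\|$ is positive,
\begin{equation*}
    \dot V \le -2c + C \|\dot h\|_{\rH^1} V^{1/2} \le -c + C \|\dot h\|_{\rH^1}^2 V.
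\end{equation*}
Since $\int_0^T \|\dot h\|_{\rH^1}^2 \srd t \le C$, the function $V(t) \exp\bigl(-C \int_0^t \|\dot h\|_{\rH^1}^2\bigr)$ decreases at least at a fixed rate wherever it is positive.
It therefore vanishes by the time $C\|v_0\|$ and stays zero afterwards.
\end{proof}

\begin{rem}
If $f_\ra = v_\ro = 0$, then $\mu = 0$.
Small velocities then vanish in finite time, however far $h_0$ and $A_0$ are from being constant.
By uniqueness, the ice remains at rest forever, and $h$ and $A$ converge exponentially to constants.
This is the plastic counterpart of the stability result in \cite[Sec.~4]{BM:26}.
\end{rem}

\section{Conclusion and outlook}

With diffusive balance laws and without convective acceleration, Hibler's model and its landfast extension determine the evolution of the ice uniquely, for large data and all times.
Neither the stress nor the basal friction needs to be regularized for this.
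The regularized models converge to a single plastic limit. In this limit, landfast ice is an exact state of rest, characterized by a limit load.

Several questions remain open.
Our bounds depend on $T$. Bounds that are uniform in time would be the first step toward time-periodic solutions under large forcing.
We do not know the optimal exponent $\vartheta$.
Finally, our method covers neither the convective term nor the case $d_h = d_A = 0$.

\appendix

\section{Functional inequalities and compactness}\label{sec:app}

Let $G \subset \bR^2$ be a bounded Lipschitz domain, $\phi \in \rH^1(G)$ and $2 \le p < \infty$.
The inequalities of Gagliardo--Nirenberg and Nash read
\begin{equation}\label{eq:GN}
    \|\phi\|_p \le C_p \|\phi\|^{2/p} \|\phi\|_{\rH^1}^{1 - 2/p}, \qquad \|\phi\|^2 \le C \|\phi\|_1 \|\phi\|_{\rH^1}.
\end{equation}
Trudinger's inequality states that
\begin{equation}\label{eq:Trud}
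    \|\phi\|_p \le C \sqrt{p}\, \|\phi\|_{\rH^1}
\end{equation}
with $C$ independent of $p$.
It implies the following form of the inequality of Brezis and Gallouet \cite{BG:80}: for $\alpha \in (0,1)$ and $L \ge 4$,
\begin{equation}\label{eq:BG}
    \|\phi\|_\infty^2 \le C_\alpha \bigl(L \|\phi\|_{\rH^1}^2 + e^{-L} \|\phi\|_{\rC^\alpha}^2\bigr).
\end{equation}
Indeed, averaging over $G \cap B_r(x)$ gives $|\phi(x)| \le C r^{-2/L} \|\phi\|_L + r^\alpha \|\phi\|_{\rC^\alpha}$, and we take $r = e^{-L/(2\alpha)}$.

Hole filling \cite{Wid:71} refers to the following argument.
Suppose that $J(r) = \int_{B_r(x)} |\nabla \phi|^2$ satisfies $J(r) \le C_0 (J(2r) - J(r)) + C r^{2/3}$ for small $r$.
Then $J(r) \le \frac{C_0}{1 + C_0} J(2r) + C r^{2/3}$, and iteration gives $J(r) \le C' r^{2\alpha}$ with $\alpha = \alpha(C_0) > 0$.
By Morrey's lemma, such a bound, uniform in $x$, implies that $\phi$ is $\alpha$-H\"older continuous.

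The space $\BD(G)$ consists of all $v \in \rL^1(G)^2$ for which $\eps(v)$ is a finite measure.
It embeds compactly into $\rL^1(G)^2$, and Strauss' inequality
\begin{equation}\label{eq:Strauss}
    \|\varphi\| \le C \|\eps(\varphi)\|_1
\end{equation}
holds for $\varphi \in \rH^1_0(G)^2$, see \cite[Ch.~II]{Tem:85}.
By the Aubin--Lions lemma \cite{Sim:87}, bounded subsets of $\rL^2(0,T;\BD) \cap \rH^1(0,T;\rL^1)$ are relatively compact in $\rL^2(0,T;\rL^1)$.

\end{document}
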